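# A second-moment proof that clustering and classification risks are equivalent in Hidden Markov and I.I.D. Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Kaddouri and Naulet showed that, in hidden Markov and i.i.d. mixture models, the Bayes risks of clustering and classification are comparable and have the order of an overlap $\Lambda$ between the emission densities. We give a short, self-contained proof. The bounds involving $\Lambda$ come from isolating one label. The comparison of the risks comes from one variance bound and the Cauchy–Schwarz inequality. The proof also shows that, when the transition probabilities are bounded below, their condition that $\Lambda$ not be exponentially small can be dropped.

## 1. Introduction

Consider observations $Y_1,\dots,Y_n$ whose distributions are selected by hidden labels $X_1,\dots,X_n\in\{1,\dots,J\}$. Classification asks for the labels, while clustering asks only for the partition they induce. The clustering loss is computed after the best matching of estimated blocks to true classes. This matching depends on the unobserved labels, which makes lower bounds on the clustering risk difficult. Two questions arise:

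1. Which feature of the emission densities $f_1,\dots,f_J$ determines the Bayes risk of classification?
2. How much can be gained by choosing the matching after the labels are known?

Gassiat, Kaddouri and Naulet [GKN] answer both for i.i.d. and Markov labels. Their main result, Theorem 12, bounds the Bayes risk of classification above and below by multiples of
$$\Lambda:=\int\min_{x_0}\sum_{x\ne x_0}f_x(y)\,d\mathcal L(y).$$
Their Corollary 4 transfers these bounds to clustering, through the comparisons in their Corollary 1 and Theorems 7, 9 and 11. Their informal Theorem 2 summarizes the outcome, and requires $\Lambda\gtrsim e^{-cn}$ when $J>2$. We reprove this result without that requirement.

**Theorem 1 (Informal).** *Suppose the initial and transition probabilities are at least $\delta>0$. For any number of classes, and uniformly over the emission densities,*
$$\inf_g\mathcal R_n^{\rm clust}(\theta,g)=\big(1-O_\delta(n^{-1/2})\big)\inf_h\mathcal R_n^{\rm class}(\theta,h),\qquad \inf_h\mathcal R_n^{\rm class}(\theta,h)\asymp_\delta\Lambda .$$

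For Question 1, [GKN] works through the filtering and backward recursions. We isolate the two factors of the law of the chain that involve a given label.

For Question 2, [GKN] separates large and small values of the posterior risk. It uses a maximal inequality over permutations, concentration through Marton couplings [P], and several Chernoff bounds on the posterior. We need only the posterior variance. The gain from rematching is bounded by a product of two factors: the square root of the number of rematched classes, and the norm of the centred confusion matrix. Each has second moment at most proportional to the risk, and the second carries an extra $1/n$. Cauchy–Schwarz then gives a relative error of order $n^{-1/2}$.

Several ingredients are not new. From [GKN] we keep the comparison of the best matching with the best matching computable from the data. Inequality (S4) below is a class-by-class version of a lemma in [GKN, Section S4], and related facts underlie the minimax lower bounds of [ZZ, GMZZ]. Revealing all labels but one is the classical genie-aided, or Assouad, argument. The minorization of the posterior chain is standard [CMR, Section 4.3]. For two i.i.d. classes, optimality of the Bayes classifier for clustering is due to [GKN], through a lemma of Z. Scully; see also [AAVL]. Kaddouri and Ndaoud [KN] study the slowly mixing two-state Gaussian model.

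Section 2 gives the definitions, Section 3 the results, and Section 4 discusses their scope. The proofs follow in the supplementary material. The main theorem needs only Sections S1 and S2. Sections S3 to S5 serve to match or improve the explicit constants of [GKN].

## 2. Setting and definitions

### 2.1. Notations

We write $[n]=\{1,\dots,n\}$, $\mathbb X=[J]$ with $J\ge2$, $X=X_{1:n}$ and $Y=Y_{1:n}$. The size of class $x$ is $N_x=\#\{i:X_i=x\}$. The smoothing distribution is $\phi_i(x)=\mathbb P(X_i=x\mid Y)$. The Frobenius norm is $\|\cdot\|_{\rm F}$. Ties in finite optimizations are broken by a fixed ordering.

### 2.2. The model

The labels form a Markov chain with initial law $\nu$ and transition matrix $Q$. Given $X$, the $Y_i$ are independent with laws $F_{X_i}$, where $dF_x=f_x\,d\mathcal L$. The parameter $\theta=(\nu,Q,(f_x))$ belongs to $\Theta^{\rm ind}$ when every row of $Q$ equals $\nu$. It belongs to $\Theta^{\rm dep}$ when the rows are not all equal. The following is Assumption 1 of [GKN].

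**Assumption 1.** $\delta:=\min_{x,x'}Q_{x,x'}>0$ and $\min_x\nu_x\ge\delta$.

Under it, all entries of $\nu$ and $Q$ lie in $[\delta,M]$, where $M:=1-(J-1)\delta\ge1/J$. We set
$$\rho=\begin{cases}0&\theta\in\Theta^{\rm ind},\\ 1-\delta/M&\theta\in\Theta^{\rm dep},\end{cases}\qquad L=\frac{1+\rho}{1-\rho}.$$
Thus $L=1$ in the independent case, and $L\le2/\delta$ under Assumption 1. We also put $\beta=\min_{i,\,j\ne k}\mathbb P(X_i\in\{j,k\})$, so that $\beta\le2/J$.

### 2.3. The problem of clustering

A *classifier* $h$ maps $Y$ measurably to $\mathbb X^n$. Its loss is $n^{-1}\#\{i:h_i(Y)\ne X_i\}$, and its expected loss is $\mathcal R_n^{\rm class}(\theta,h)$.

A *clusterer* $g$ maps $Y$ measurably to a partition of $[n]$, with any number of blocks. List the blocks as $C_1,\dots,C_K$, adding empty sets so that $K=\max(n,J)$. For an injection $\sigma:\mathbb X\to[K]$, let
$$U_\sigma=\frac1n\#\{i:i\notin C_{\sigma(X_i)}\}.$$
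The loss of $g$ is $\min_\sigma U_\sigma$, and its expected loss is $\mathcal R_n^{\rm clust}(\theta,g)$. This is the matching loss of [GKN], since every matching of classes to blocks extends to an injection.

The two Bayes risks are
$$R=\inf_h\mathcal R_n^{\rm class}(\theta,h)=\frac1n\sum_i\mathbb E\big[1-\max_x\phi_i(x)\big],\qquad R^{\rm clust}=\inf_g\mathcal R_n^{\rm clust}(\theta,g).$$
Let $h^\star$ be the Bayes classifier and $\pi_n\circ h^\star$ the partition it induces. Matching each class to the block with the same label gives
$$R^{\rm clust}\le\mathcal R_n^{\rm clust}(\theta,\pi_n\circ h^\star)\le R.\tag{1}$$
So only lower bounds on $R^{\rm clust}$ need proof, and each of them shows that $\pi_n\circ h^\star$ is nearly optimal.

## 3. Main results

All statements hold for every $n\ge1$.

### 3.1. I.I.D. case

The first theorem does not require Assumption 1.

**Theorem 2.** *Let $\theta\in\Theta^{\rm ind}$.*

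*(i) If $\beta>0$, then*
$$R^{\rm clust}\ge\Big(1-\sqrt{\tfrac{32e}{n\beta}}\Big)R-(J-1)e^{-n\beta/8}.$$

*(ii) If $J=2$, then $R^{\rm clust}\ge(1-n^{-1/2})R$, and $\pi_n\circ h^\star$ is a Bayes clusterer. If moreover $0<R<1/2$, then*
$$R-R^{\rm clust}\le\frac{2\,(4R(1-R))^{n/2}}{e\,n\log((1-R)/R)}.$$

### 3.2. HMM case

**Theorem 3.** *Suppose Assumption 1 holds.*

*(i) For every $J$,*
$$R^{\rm clust}\ge\Big(1-4\sqrt{\tfrac{L}{n\delta}}\Big)R-Je^{-n\delta/8}.$$

*(ii) If $J=2$, then $R^{\rm clust}\ge(1-\sqrt{L/n})\,R$.*

Section S5 checks that Theorems 2 and 3 imply the multiplicative comparisons of [GKN], with their constants.

### 3.3. The key quantity in both settings

The following is the main theorem.

**Theorem 4.** *Suppose Assumption 1 holds. Let $c=\delta$ if $\theta\in\Theta^{\rm ind}$, and $c=J\delta^2$ if $\theta\in\Theta^{\rm dep}$. Then*
$$c\Lambda\le R\le\big(1-(J-1)\delta\big)\Lambda,\tag{2}$$
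*and*
$$(1-\eta_n)R\le R^{\rm clust}\le R,\qquad \eta_n=4\sqrt{\frac{L}{n\delta}}+\frac{2}{\delta^4}e^{-n\delta/8}.\tag{3}$$

Since $M\ge 1/J$, we have $J\delta^2\ge\delta^2/(1-(J-1)\delta)$. Hence (2) contains [GKN, Theorem 12]. Together, (2) and (3) give Theorem 1.

## 4. Discussions and Perspectives

**Very small risks.** Section 5 of [GKN] asks how the clustering risk behaves when $J>2$ and $\Lambda$ is exponentially small. Theorem 4 answers this under Assumption 1, once $n$ is large in terms of $\delta$. This is consistent with their Proposition 1, whose example lets two class weights tend to zero at fixed $n$.

**Slow mixing.** By Theorem 3(ii), the two risks for $J=2$ are within a factor 2 as soon as $n\delta\ge8$. For comparison, [KN] applies [GKN, Theorem 9] when $\delta\gtrsim n^{-1/10}$, and states its offline lower bound for $\delta\gtrsim\sqrt{\log(n)/n}$.

**Scope.** We do not revisit the counterexamples of [GKN], their lower bound on $R-R^{\rm clust}$, or their analysis of plug-in procedures. Their Theorems 7 and 11 also contain an additive bound that the main theorem does not use. It is treated in the remark ending Section S5.

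---

# Supplementary material

## S1. Common elements to the proofs

Throughout this section, either $\theta\in\Theta^{\rm ind}$ or Assumption 1 holds.

**Lemma S1.** *Let $A_1,\dots,A_n\subset\mathbb X$ depend on $Y$, and let $I_i=\mathbf 1\{X_i\in A_i\}$. Then*
$$\operatorname{Var}\Big(\sum_iI_i\,\Big|\,Y\Big)\le L\sum_i\operatorname{Var}(I_i\mid Y).$$

*Proof.* In the independent case, the labels remain independent given $Y$.

Otherwise, let $w(x')$ be the density of $Y_{i+1:n}$ given $X_{i+1}=x'$. By Bayes' formula, $X$ given $Y$ is a Markov chain whose $i$-th transition matrix is
$$\frac{Q_{x,x'}w(x')}{\sum_zQ_{x,z}w(z)}\ \ge\ \frac\delta M\cdot\frac{w(x')}{\sum_zw(z)}.$$
All rows thus share a component of mass $1-\rho$. So each transition contracts the oscillation $\max u-\min u$ of a function $u$ by the factor $\rho$.

For $j>i$, the function $u(x)=\mathbb E[I_j\mid X_i=x,Y]$ therefore has oscillation at most $\rho^{j-i}$. If $I_i$ is not degenerate given $Y$,
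$$\operatorname{Cov}(I_i,I_j\mid Y)=\operatorname{Var}(I_i\mid Y)\big(\mathbb E[u(X_i)\mid I_i=1,Y]-\mathbb E[u(X_i)\mid I_i=0,Y]\big)\le\rho^{j-i}\operatorname{Var}(I_i\mid Y).$$
If it is degenerate, the covariance is zero. Summing, and using $1+2\sum_{k\ge1}\rho^k=L$, proves the lemma. ∎

Fix a clusterer $g$ with blocks $C_k$. Its centred confusion matrix is
$$Z_{k,x}=\frac1n\sum_{i\in C_k}\big(\mathbf 1\{X_i=x\}-\phi_i(x)\big).$$
Apply Lemma S1 to each entry. Since $\sum_x\phi_i(x)(1-\phi_i(x))\le1-\max_x\phi_i(x)^2\le2(1-\max_x\phi_i(x))$, we obtain
$$\mathbb E\|Z\|_{\rm F}^2\le\frac{2LR}{n}.\tag{S1}$$

Put $p_\sigma=\mathbb E[U_\sigma\mid Y]$, so that $U_\sigma=p_\sigma-\sum_xZ_{\sigma(x),x}$. Let $\hat\sigma$ minimize $U_\sigma$, and let $\tau$ minimize $p_\sigma$. The gain from rematching and the set of rematched classes are
$$G=U_\tau-U_{\hat\sigma}\in[0,1],\qquad S=\{x:\hat\sigma(x)\ne\tau(x)\}.$$

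**Proposition S1.** *Let $b>0$ and $E_b=\{N_x\ge nb\text{ for all }x\}$. Then*
$$\mathcal R_n^{\rm clust}(\theta,g)\ge\Big(1-\sqrt{\tfrac{8L}{nb}}\Big)R-\mathbb E\big[G\mathbf 1_{E_b^c}\big].$$

*Proof.* Let $\xi=\sqrt{8L/(nb)}$. We may assume $\xi\le1$.

The injection $\tau$ is a function of $Y$. Giving label $x$ to $C_{\tau(x)}$, and label 1 to all remaining indices, defines a classifier with loss at most $U_\tau$. Hence
$$\mathbb EU_\tau\ge R.\tag{S2}$$

Since $p_\tau\le p_{\hat\sigma}$,
$$G\le\sum_{x\in S}\big(Z_{\hat\sigma(x),x}-Z_{\tau(x),x}\big)\le\sqrt{2|S|}\,\|Z\|_{\rm F},\tag{S3}$$
because the sum involves $2|S|$ distinct entries of $Z$.

An index $i$ with $X_i\in S$ cannot lie in both $C_{\hat\sigma(X_i)}$ and $C_{\tau(X_i)}$. Therefore
$$\frac1n\sum_{x\in S}N_x\le U_{\hat\sigma}+U_\tau\le2U_\tau.\tag{S4}$$

On $E_b$ this gives $|S|\le2U_\tau/b$, and so $G\le2\sqrt{U_\tau/b}\,\|Z\|_{\rm F}$. By Cauchy–Schwarz, (S1) and (S2),
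$$\mathbb E[G\mathbf 1_{E_b}]\le2\sqrt{\frac{\mathbb EU_\tau}{b}}\sqrt{\frac{2LR}{n}}\le\xi\,\mathbb EU_\tau.$$
The risk of $g$ equals $\mathbb EU_\tau-\mathbb EG$, so (S2) concludes the proof. ∎

Finally, suppose that $\mathbb P(X_i=x\mid X_{1:i-1})\ge q$ for all $i$. Successive conditioning gives $\mathbb Ee^{-N_x}\le e^{-nq(1-1/e)}$. By Markov's inequality,
$$\mathbb P(N_x<nb)\le e^{-n(q-q/e-b)}.\tag{S5}$$

## S2. Proof of Theorems 4 and 3(i)

### S2.1. Bounds on the classification risk

Let $m(y)$ maximize $x\mapsto f_x(y)$. Every measurable rule $t$ from observations to labels satisfies
$$\sum_xF_x(t\ne x)=\int\sum_{x\ne t(y)}f_x(y)\,d\mathcal L(y)\ge\Lambda,\tag{S6}$$
with equality for $t=m$. Since $\mathbb P(X_i=x)\le M$, the classifier $(m(Y_i))_i$ has risk at most $M\Lambda$.

For the lower bound, fix $i$, and write $x_{-i}$ and $y_{-i}$ for the coordinates other than $i$. The law of the labels is $\mu(x_{1:n})=\nu_{x_1}\prod_jQ_{x_j,x_{j+1}}$. We claim that
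$$\mu(x_{1:n})\ge c\,\mu_i(x_{-i})$$
for some probability distribution $\mu_i$.

If the labels are independent, or if $i=n$, only one factor involves $x_i$. It is at least $\delta\ge c$, and the other factors form $\mu_i$. Otherwise two factors involve $x_i$, and their product is at least $J\delta^2\cdot J^{-1}$. The other factors, multiplied by $J^{-1}$, form the law of a chain restarted uniformly at time $i+1$. This proves the claim.

For any classifier $h$, apply (S6) with $y_{-i}$ fixed:
$$\mathbb P(h_i(Y)\ne X_i)\ge c\sum_{x_{-i}}\mu_i(x_{-i})\int\sum_xF_x\big(h_i(y_{-i},\cdot)\ne x\big)\prod_{j\ne i}F_{x_j}(dy_j)\ge c\Lambda.$$
Averaging over $i$ proves (2).

### S2.2. Comparison of the risks

Take $b=\delta/2$ in Proposition S1. Since $1/2-1/e>1/8$, inequality (S5) with $q=\delta$ gives
$$\mathbb P(E_b^c)\le Je^{-n\delta/8}.$$
As $G\le1$, Theorem 3(i) follows.

To obtain (3), we bound $G$ in terms of $\Lambda$. By the first inequality in (S3),
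$$G\le\sum_{k,x}|Z_{k,x}|\le\frac2n\sum_i\big(1-\phi_i(X_i)\big).$$
Now $\phi_i(x)$ is proportional to $w_xf_x(Y_i)$, where $w_x$ is the joint density of $X_i=x$ and $Y_{-i}$. Changing $x_i$ alters at most two factors of $\mu$, each lying in $[\delta,1]$. So $w_{x'}\le\delta^{-2}w_x$ for all $x,x'$. Evaluating all densities at $Y_i$, we get
$$f_x\cdot(1-\phi_i(x))\le\min\Big(f_x,\ \delta^{-2}\sum_{x'\ne x}f_{x'}\Big)\le\delta^{-2}\sum_{x'\ne m(Y_i)}f_{x'}.$$
The last step uses the first term of the minimum if $x\ne m(Y_i)$, and the second term otherwise.

Given $X$, the observation $Y_i$ has density $f_{X_i}$. Integrating yields $\mathbb E[1-\phi_i(X_i)\mid X]\le\delta^{-2}\Lambda$. Since $c\ge J\delta^2$ in both settings, (2) gives
$$\mathbb E[G\mid X]\le2\delta^{-2}\Lambda\le\frac{2R}{J\delta^4}.$$
The event $E_b$ depends only on $X$, so $\mathbb E[G\mathbf 1_{E_b^c}]\le2\delta^{-4}e^{-n\delta/8}R$. Proposition S1 and (1) now give (3). ∎

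## S3. Proof of Theorem 2(i)

Here one class may be arbitrarily rare. Relabel so that $\nu_1$ is the smallest weight. Then $\nu_x\ge\beta/2$ for $x\ge2$. Put $b=\beta/(2e)$ and $E'=\{N_x\ge nb\text{ for all }x\ge2\}$. Since $1-2/e>1/4$, inequality (S5) gives $\mathbb P(E'^c)\le(J-1)e^{-n\beta/8}$.

Let $D$ be the loss of the classifier used for (S2). Then $\mathbb ED\ge R$ and $D-U_{\hat\sigma}\le G$.

Suppose that $D>U_{\hat\sigma}$. Then $S\not\subset\{1\}$: otherwise the classifier would give label $x$ to $C_{\hat\sigma(x)}$ for every $x$, forcing $D\le U_{\hat\sigma}$. Moreover, every index with $X_i\in S\setminus\{1\}$ is counted in $D$ or in $U_{\hat\sigma}$. On $E'$ we thus have
$$|S|\le2|S\setminus\{1\}|\le4D/b.$$
By (S3), $D-U_{\hat\sigma}\le\sqrt{8D/b}\,\|Z\|_{\rm F}$ on $E'$. This also holds trivially when $D\le U_{\hat\sigma}$. Cauchy–Schwarz and (S1), with $L=1$, give
$$\mathbb EU_{\hat\sigma}\ge\Big(1-\sqrt{\tfrac{16}{nb}}\Big)\mathbb ED-\mathbb P(E'^c).$$
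If the factor in parentheses is nonnegative, replace $\mathbb ED$ by $R$. If not, the claim is trivial. ∎

## S4. Proof of Theorems 2(ii) and 3(ii)

Let $J=2$. By Lemma S2 below, applied given $Y$, it suffices to consider partitions induced by a classifier $h$. If $U$ is the classification loss of $h$, its clustering loss is $\frac12-|U-\frac12|$.

**The multiplicative bound.** Swap the two labels of $h$, as a function of $Y$, so that $p=\mathbb E[U\mid Y]\le1/2$. We may assume $\kappa=\sqrt{L/n}\le1$. Lemma S1 and concavity give $\operatorname{Var}(U\mid Y)\le\kappa^2p(1-p)$. Hence
$$\mathbb E\big[(U-\tfrac12)^2\mid Y\big]\le(\tfrac12-p)^2+\kappa^2p(1-p)\le(\tfrac12-p+\kappa p)^2.$$
The difference between the last two expressions is $\kappa(1-\kappa)p(1-2p)\ge0$. By Jensen's inequality, the posterior clustering loss is at least $(1-\kappa)p$. Since $\mathbb Ep\ge R$, we get $R^{\rm clust}\ge(1-\kappa)R$.

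**Optimality of $h^\star$ for independent labels.** Code the labels by $\pm1$ and condition on $Y$. The signs $\epsilon_i=X_ih_i^\star$ are independent, with means $t_i\in[0,1]$. They can be generated as follows. Put each $i$ in a set $I$ independently with probability $t_i$, set $\epsilon_i=1$ on $I$, and use fair signs elsewhere.

With $s_i=h_ih_i^\star$, the clustering loss of $h$ is $\frac12-\frac1{2n}|\sum_is_i\epsilon_i|$. Given $I$, the sum equals $a+W$. Here $a=\sum_{i\in I}s_i$, and $W$ is symmetric with a law that does not depend on $s$. By symmetry,
$$\mathbb E\big[|a+W|\,\big|\,I\big]=\mathbb E\big[\max(|a|,|W|)\,\big|\,I\big].$$
For every $I$, this is largest when all $s_i=1$, that is, when $h=h^\star$.

**The exponential bound.** The number $B$ of errors of $h^\star$ is Binomial$(n,R)$. By the previous step, $R-R^{\rm clust}=n^{-1}\mathbb E(2B-n)_+$. Take $\lambda=\frac12\log((1-R)/R)$. The bound follows from $t_+\le e^{\lambda t-1}/\lambda$ and $\mathbb Ee^{\lambda(2B-n)}=(4R(1-R))^{n/2}$. ∎

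The next lemma is needed only because we allow any number of blocks. The proofs in [GKN] identify clusterers with classifiers, and so consider at most $J$ blocks.

**Lemma S2.** *For any law of $X$ on $\{1,2\}^n$, some partition with at most two blocks minimizes the expected clustering loss.*

*Proof.* Define the overlap $O$ of a partition as $n$ times one minus its loss, and put $\bar O=\max(O,n/2)$. With at most two blocks, $O=\bar O$. So it suffices to reduce the number of blocks without decreasing $\mathbb E\bar O$.

If there are at least four blocks, merge the two smallest. A matching that uses both has overlap at most $n/2$, and every other matching survives the merger. Thus $\bar O$ does not decrease.

With three blocks, let $d_k=n/2-|C_k|$, and let $O_k$ be the overlap of $\{C_k,[n]\setminus C_k\}$. If some $d_k\le0$, a matching that avoids $C_k$ has overlap at most $n/2$, so $O_k\ge\bar O$. Otherwise we claim that, for every value of $X$,
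$$\sum_k\frac{O_k-\bar O}{d_k}\ge0.$$
Taking expectations then finishes the proof.

The claim is clear if $O\le n/2$. If $O>n/2$, number the blocks so that the best matching sends class 1 to $C_1$ and class 2 to $C_2$. Let $C_3$ contain $u$ indices of class 1 and $v$ of class 2. Then
$$O_1\ge O+v,\qquad O_2\ge O+u,\qquad O_3\ge n/2\ge O-d_3.$$
Since $d_1+d_2=u+v$, the sum is at least $v/d_1+u/d_2-1\ge0$. ∎

## S5. Recovering the constants of [GKN]

Put $r_n=\sqrt{\log(J!)/(2n)}$. In the dependent case, our $\rho$ is their $\rho_0$. We need only consider parameters for which their lower bounds are positive.

**Theorem 7 of [GKN].** Its relative error is $\xi_n=(4e/\beta)r_n^{1-4/(n\beta)}$, and its remainder is $J^2e^{-n\beta/8}$. A positive bound requires $n\beta>4$ and $r_n<1$, so $\xi_n\ge4er_n/\beta$. For $J\ge3$, this exceeds $\sqrt{32e/(n\beta)}$, because $4\beta\le e\log(J!)$. For $J=2$, it exceeds $n^{-1/2}$. So Theorem 2 implies their bound.

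**Theorem 11 of [GKN].** Its relative error is $\tilde\xi_n=5r_n/(\beta(1-\rho))$, and its remainder is $(J^2+1)e^{-2n(1-\rho)^2\beta^2/25}$. For $J=2$, use Theorem 3(ii) and $\sqrt L\le1/(1-\rho)$.

For $J\ge3$, the identity $1/M=J-(J-1)\rho$ gives
$$\frac{L(1-\rho)^2}{\delta}=(1+\rho)\big(J-(J-1)\rho\big)\le J+\tfrac18.$$
As $\beta\le2/J$, the inequality $4\sqrt{L/(n\delta)}\le\tilde\xi_n$ follows from
$$\frac{64(J+\frac18)}{J^2}\le\frac{25}2\log(J!).$$
At $J=3$ the left side is below $22.3$ and the right side is above it. The left side decreases with $J$, and the right side increases.

For the remainder, $(1-\rho)\beta\le2\delta$, and $8\delta^2/25\le\delta/8$ because $\delta\le1/3$. So Theorem 3(i) implies their bound.

**Theorem 9 of [GKN].** With $a=(1-\delta)/\delta$, its relative error is $\tilde\alpha_n=2ea^4(ar_n)^{1-2/n}$. If $\tilde\alpha_n<1$, then $n>2$ and $ar_n<1$. Hence $\tilde\alpha_n\ge2ea^5r_n\ge a/\sqrt n$. Since $L=2a-1\le a^2$, Theorem 3(ii) implies their bound.

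**Corollary 1 of [GKN].** With $\varepsilon=\frac12-R$, its relative error is
$$\alpha_n=\min\Bigg(\frac{4(1+\varepsilon)(1-4\varepsilon^2)^{n/2-1}}{n\log\frac{1+2\varepsilon}{1-2\varepsilon}},\ \frac{2}{1-2\varepsilon}\sqrt{\frac\pi{2n}}\Bigg).$$
The second term exceeds $n^{-1/2}$. Dividing the last bound of Theorem 2(ii) by $R$ gives the first term, with $1+\varepsilon$ replaced by the smaller number $(1+2\varepsilon)/e$.

**Corollary 4 of [GKN].** Its upper bounds follow from (1) and (2). Its lower bounds for $J=2$ follow from (2) and the last two paragraphs.

For independent labels and $J\ge3$, it assumes $\xi_n\le1/2$ and $J^2e^{-n\beta/8}\le\delta\Lambda/4$. Theorem 2(i) and (2) then give the stated bound $R^{\rm clust}\ge\delta\Lambda/4$.

For dependent labels and $J\ge3$, it assumes $\tilde\xi_n\le1/2$, which forces $n\ge22/\delta^2$. Then $\eta_n\le\frac12+2\delta^{-4}e^{-11/(4\delta)}\le\frac34$, since $\delta\le1/3$. Theorem 4 gives
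$$R^{\rm clust}\ge\frac{J\delta^2}{4}\Lambda\ge\frac{\delta^2}{4(1-\delta)}\Lambda,$$
which is the stated bound, without its condition on $\Lambda$.

**Remark (additive bounds).** Theorems 7 and 11 of [GKN] also state that $R-R^{\rm clust}\le r_n/(1-\rho)$. In the notation of Section S1,
$$R-\mathcal R_n^{\rm clust}(\theta,g)\le\mathbb E[p_\tau-U_{\hat\sigma}]\le\mathbb E\max_\sigma(p_\sigma-U_\sigma).$$
For clusterers with at most $J$ blocks, which is the class their proof covers, we may take $K=J$ and conclude essentially as they do. Given $Y$, the oscillation bound in Lemma S1 places each Doob martingale increment of $U_\sigma$ in an interval of length $1/(n(1-\rho))$. Hoeffding's lemma then bounds the expected maximum over the $J!$ permutations by
$$\inf_{t>0}\Big\{\frac{\log(J!)}{t}+\frac{t}{8n(1-\rho)^2}\Big\}=\frac{r_n}{1-\rho}.$$
For clusterers with more blocks we do not claim this constant. Instead, $p_\sigma-U_\sigma\le\sqrt J\,\|Z\|_{\rm F}$ and (S1) give the bound $\sqrt{2JLR/n}$.
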